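\documentclass[pra,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Ho}{\hat{H}}
\newcommand{\no}{\hat{n}}
\newcommand{\qo}{\hat{q}}
\newcommand{\ro}{\hat{\rho}}
\newcommand{\bo}{\hat{b}^{\phantom\dag}}
\newcommand{\ba}{\hat{b}^{\dag}}
\newcommand{\fo}{\hat{f}^{\phantom\dag}}
\newcommand{\fa}{\hat{f}^{\dag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dw}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Homogeneous doping of a trapped Fermi-Hubbard gas at the bare tunneling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Fermi mixture with one atom per site can simulate the homogeneous $t$-$J$ model in a trap, but its holes move only by slow second-order processes. We show that this slowdown can be avoided. With $n\gg1$ weakly interacting bosons per site and one ratio of couplings tuned, the fermions realize the full doped Hubbard model, at their \emph{bare} tunneling rate, in an arbitrary unknown potential. For immobile bosons at nonzero temperature, we prove that the dependence of the entire fermionic state on the potential is exponentially small in $n$. For any boson tunneling, temperature, and system size, we bound the excess free energy per site with respect to the homogeneous model. For slow bosons in a box, this bound falls as $1/n$, up to a logarithm. The bosons also absorb entropy, by an amount that we bound from below.
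\end{abstract}

\maketitle

Ultracold atoms in optical lattices offer a direct realization of the Hubbard model \cite{Lattices}. Experiments with fermions have observed antiferromagnetic order \cite{Mazurenko,Shao}, have cooled doped systems to about a tenth of the tunneling energy \cite{Xu,Qu}, and have added a diagonal tunneling $t'$ \cite{Qiu}. Near $1/8$ doping, numerical work finds stripes without superconductivity for $t'=0$ \cite{Qin}, but coexistence of the two once $t'$ is included \cite{XuScience}. These states are close in energy. A simulator meant to decide between them must therefore keep the doping both known and uniform.

The obstacle is the potential that comes with the trapping light. Present experiments flatten it with micromirror devices or flat-top beams \cite{Mazurenko,Shao,Qiu}. This removes the part of the potential that can be measured and optically reproduced. What remains is still discussed as a possible cause of differences between experiment and theory \cite{Zhu}.

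Eckardt and Lewenstein proposed a remedy that needs no such calibration \cite{EL}. In their scheme every site holds exactly one atom, and bosons stand in for the holes. A hole moves when a boson and a fermion trade places, which costs no potential energy. Second-order perturbation theory then gives a homogeneous $t$-$J$ model. However, the hopping is only $t=2t^ft^b/U^{fb}$, far below the fermionic tunneling $t^f$. They estimate that the exchange $J$ is six times smaller than it would be with real holes. Moreover, the potentials of the two species must agree to within the small scale $t$.

Here we show that the potential can be cancelled without calibration and with $t=t^f$. The simulated system is the Hubbard model itself, with any $t'$, any interaction, and either sign of doping. The potential may vary arbitrarily from site to site. We obtain three nonperturbative bounds: (i) on the residual influence of the potential, Eq.~(\ref{eq:one}); (ii) on the distance from the thermal or ground state of the Hubbard model, Eq.~(\ref{eq:two}); and (iii) on the entropy stored in the mixture, Eq.~(\ref{eq:three}).

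The idea is to keep the holes real and to let the bosons fill up the potential landscape. Many bosons share each site and repel one another weakly, with energy $u$. They pile up in the valleys until potential plus repulsion is level. If the couplings are matched, the fermions experience the same level surface. One might fear that a roughness of order $u$ survives, because atoms come in integers, and that the fermions deform the surface in an uncontrolled way. We show that temperature suppresses the first effect exponentially, and that the second is small however strongly the fermions are correlated.

Before turning to the details, we place this idea among earlier work. At the mean-field level it is due to M{\o}lmer, who found that fermions have a constant Thomas-Fermi density inside a trapped condensate when the boson-boson and boson-fermion couplings are equal \cite{Molmer}. The response of a condensate to a rough potential was analyzed in Ref.~\cite{Smoothing}. Heavy lattice bosons have been treated as an annealed background \cite{Iskin} and as adiabatic phonons \cite{Pazy}. Other routes to homogeneity use the particle-hole mapping from attractive fermions \cite{HoEtAl} or dressed lattices \cite{Pichler}. To our knowledge, the exponential cancellation and the many-body error bounds are new. They require no condensate, no local-density approximation, and no knowledge of the fermionic phase. The cost, compared with Ref.~\cite{EL}, is a high boson filling.

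Let us now specify the system. We take $M$ sites, each with at most $z$ nearest neighbors, and set $\hbar=k_\text{B}=1$ and $\beta=1/T$. The numbers of $\up$ and $\dw$ fermions are fixed, with sum $N_f$. The bosons have chemical potential $\mu$. The Hamiltonian is
\begin{align}
\Ho={}&-\sum_{i\ne j,s}t^f_{ij}\fa_{is}\fo_{js}+\hat K
+\sum_i\Big[U^{f\!f}\no_{i\up}\no_{i\dw}+U^{fb}\no_{if}\no_{ib}
\nonumber\\
&+\frac{U^{bb}}{2}\no_{ib}(\no_{ib}-1)+V^f_i\no_{if}+(V_i-\mu)\no_{ib}\Big],
\label{eq:H}
\end{align}
where $\no_{if}=\no_{i\up}+\no_{i\dw}$ and $\no_{ib}=\ba_i\bo_i$. The Hermitian matrix $t^f_{ij}$ is arbitrary. Boson tunneling, with $t^b\ge0$, is written as\footnote{The diagonal part of $\hat K$ is compensated in $V_i$. This is a constant shift, except at the walls of a box, where it adds a term of order $\lambda t^b$ to $\delta V_i$.}
\begin{equation}
\hat K=t^b\sum_{\la ij\ra}(\ba_i-\ba_j)(\bo_i-\bo_j)\ge0 .
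\end{equation}
We abbreviate $u\equiv U^{bb}>0$ and $\lambda\equiv U^{fb}/u$, and define
\begin{equation}
\qo_i\equiv\lambda(\no_{if}-1),\qquad
\nu_i\equiv\frac{\mu-V_i}{u}+\frac12-\lambda .
\end{equation}
Note that $\|\qo_i\|\le|\lambda|$. Completing the square and using $(\no_{if}-1)^2=1-\no_{if}+2\no_{i\up}\no_{i\dw}$ gives, exactly up to a constant,
\begin{align}
\Ho&=\Ho_0+\frac u2\sum_i(\no_{ib}+\qo_i-\nu_i)^2+\hat K,
\label{eq:square}\\
\Ho_0&=-\sum_{i\ne j,s}t^f_{ij}\fa_{is}\fo_{js}
+\sum_i\big[U\no_{i\up}\no_{i\dw}+\delta V_i\no_{if}\big],
\label{eq:H0}
\end{align}
with $U=U^{f\!f}-\lambda^2u$ and $\delta V_i=V^f_i-\lambda V_i$.

Suppose that the two potentials are proportional, and that $U^{fb}/U^{bb}$ is tuned to their ratio. Then $\delta V_i=0$, and $\Ho_0$ is the homogeneous Hubbard model with the bare tunneling. The potential enters only through the offsets $\nu_i$. All bounds below also hold for $\delta V_i\ne0$, with that term kept in $\Ho_0$. Throughout, $\ro$ denotes the reduced state of the fermions in the Gibbs state of the mixture.

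We first consider the limit $t^b\to0$ at $T>0$. The boson numbers $n_i$ are then classical variables in thermal equilibrium. With $y_i=n_i-\nu_i$, one has $\ro\propto\sum_{\{n_i\ge0\}}\hat G(y)$, where
\begin{equation}
\hat G(y)=e^{-\beta\Ho(y)},\quad
\Ho(y)=\Ho_0+\frac u2\sum_i(y_i+\qo_i)^2 .
\end{equation}
Choose $a>0$ and any set $B$ of sites on which $\nu_i\ge a+|\lambda|$. This may be a whole box, or the bulk of a cloud in a trap without walls. Let $\ro_B$ be the normalized state obtained when, for each $i\in B$, the sum over $n_i$ is replaced by an integral over all real $y_i$. By construction, $\ro_B$ \emph{does not depend on the offsets inside $B$}. Our first result is the trace-norm bound
\begin{equation}
\|\ro-\ro_B\|_1\le2\big(\theta^{|B|}-1\big)+2|B|\,p,
\label{eq:one}
\end{equation}
where
\begin{equation}
\theta\equiv\sum_{k\in\mathbb Z}e^{-2\pi^2Tk^2/u},\qquad
p\equiv\frac{e^{-ua^2/2T}}{e^{ua/T}-1}.
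\label{eq:thetap}
\end{equation}

To derive it, we first extend the sums in $B$ to negative $n_i$. Let $Z(y)=\Tr\hat G(y)$ and $a_i=\nu_i-|\lambda|\ge a$. Then
\begin{equation}
\frac{\partial\ln Z}{\partial y_i}=-\beta u\,(y_i+\la\qo_i\ra_y)\ge\beta u\,(a_i-n_i).
\end{equation}
Integrate this from $n_i=-j$, with $j\ge1$, to $n_i=\lfloor a_i\rfloor$. The ratio of the first weight to the second is at most $e^{-\beta u[(a+j)^2-1]/2}\le e^{-\beta u(a^2/2+aj)}$. Summing over $j$ gives, for any values of the other variables,
\begin{equation}
\sum_{n_i<0}Z\le p\sum_{n_i\ge0}Z .
\label{eq:tail}
\end{equation}
The added configurations thus have total probability at most $|B|p$. They change the normalized state by at most $2|B|p$.

Next we use Poisson summation, as in the thermal smearing of Coulomb blockade \cite{Coulomb}. At fixed occupations outside $B$,
\begin{align}
\sum_{n\in\mathbb Z^B}\hat G&=\sum_{k\in\mathbb Z^B}e^{-2\pi ik\cdot\nu}\,\hat g_k,\\
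\hat g_k&\equiv\int\!d^By\;e^{-2\pi ik\cdot y}\,\hat G(y).\nonumber
\end{align}
The integrand is entire and has Gaussian decay in every horizontal strip. We may therefore shift $y\to y-2\pi iTk/u$, which yields
\begin{equation}
\hat g_k=e^{-2\pi^2T|k|^2/u}\int\!d^By\;e^{-\beta\Ho(y)+2\pi ik\cdot\qo}.
\end{equation}
For Hermitian matrices $X$ and $Y$, H\"older's inequality gives $\|(e^{X/m}e^{iY/m})^m\|_1\le\Tr e^X$. By the Trotter formula, $\|e^{X+iY}\|_1\le\Tr e^X$. Hence
\begin{equation}
\|\hat g_k\|_1\le e^{-2\pi^2T|k|^2/u}\,\Tr\hat g_0 .
\end{equation}
All terms with $k\ne0$ together have norm at most $(\theta^{|B|}-1)\Tr\hat g_0$, and this relation survives the sum over occupations outside $B$. Finally, positive matrices obey $\|X/\Tr X-Y/\Tr Y\|_1\le2\|X-Y\|_1/\Tr Y$. This proves Eq.~(\ref{eq:one}).

The argument extends to correlation functions $\la\hat A(\tau)\hat A'\ra$ of fermionic operators that conserve the particle numbers and have norm at most one. Scalar terms of $\Ho(y)$ cancel in the time evolution. After the contour shift, each of the two propagators has norm at most $\exp(2\pi T|\lambda\tau|\sum_i|k_i|)$. For $|\tau|\le\pi/(4|\lambda|u)$, their product is at most $e^{\pi^2T|k|^2/u}$. Up to this time, the correlation function therefore differs from its $y$-integrated counterpart by at most the right side of Eq.~(\ref{eq:one}), with $2\pi^2$ replaced by $\pi^2$ in $\theta$.

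To see what Eq.~(\ref{eq:one}) means, consider a box in which $V_i$ varies over a range $\Delta V$. Pick an energy $g\ge\Delta V$, set $u=g/n$, and choose $\mu$ so that
\begin{equation}
n\le\nu_i\le2n .
\label{eq:box}
\end{equation}
Take $B$ to be the whole box and $a=n-|\lambda|$. At fixed $g$ and $T$, both $\theta-1\simeq2e^{-2\pi^2nT/g}$ and $p$ are exponentially small in $n$. A filling that grows like $\ln M$ thus makes \emph{every} equal-time measurement on the fermions insensitive to the potential.

The state $\ro_B$ has all the lattice symmetries of $\Ho_0$. For periodic boundaries, the doping at each site equals $x=1-N_f/M$, to within the bound (\ref{eq:one}). The boson number needs no precise control. Expanding the square in $\Ho(y)$ identifies $\ro_B$ as the fermionic state of a homogeneous Hubbard model weakly coupled to classical Holstein phonons.

We now bound the distance from the pure Hubbard model, and allow any $t^b\ge0$ and any real offsets. Write $v^+\equiv\max(v,0)$. The target Hamiltonian is
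\begin{equation}
\Ho_*\equiv\Ho_0+\frac u2\sum_i\big[(\qo_i-\nu_i)^+\big]^2 ,
\end{equation}
with Gibbs state $\ro_*$ and free energy $F_*$. The extra term vanishes wherever $\nu_i\ge|\lambda|$, so $\Ho_*=\Ho_0$ in a filled box. Outside the boson cloud it restores the original trap. A smooth trap thus becomes a flat-bottomed one.

We measure the error by the excess free energy of the fermions,
\begin{equation}
M\epsilon\equiv\Tr(\ro\Ho_*)-TS(\ro)-F_*\ge0 ,
\end{equation}
where $S$ is the von Neumann entropy. This is $T$ times the relative entropy of $\ro$ with respect to $\ro_*$. For $T\to0$ it is the energy above the ground state of $\Ho_*$.

Let $(Lv)_i\equiv\sum_{j\in\text{adj}(i)}(v_i-v_j)$ and $\ell\equiv\ln(1+\sqrt{4\pi T/u})$, and define
\begin{align}
\Gamma(v)\equiv{}&\frac{5u}{2}\sum_iv_i^++M\Big[\frac u2+zt^b+T(1+4\ell)\Big]
\nonumber\\
&+4t^b\sum_{\la ij\ra}\Big(\sqrt{v_i^+}-\sqrt{v_j^+}\Big)^2+\frac{t^b}{2}\sum_i|(Lv^+)_i| .
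\label{eq:Gamma}
\end{align}
Let $\Gamma$ be its maximum over the cube $Q$ of vectors $v$ with $|v_i-\nu_i|\le|\lambda|$. Let $M_a$ be the number of sites with $|\nu_i|<a+|\lambda|$, which form the rim of the boson cloud. Our second result is that, for every $a\ge1$,
\begin{equation}
M\epsilon\le\frac u2\sum_i\Var_*(\qo_i)+\frac{2|\lambda|\Gamma}{a-\frac12}+4|\lambda|\sqrt{u\Gamma M_a}.
\label{eq:two}
\end{equation}
The variance is taken in $\ro_*$ and never exceeds $\lambda^2$. We prove this for $T>0$. The case $T=0$ follows as a limit.

The first step eliminates the fermions. Introduce the purely bosonic Hamiltonian
\begin{equation}
\Ho_b(v)\equiv\sum_i\Big[\frac u2(\no_{ib}-v_i^+)^2+u(-v_i)^+\no_{ib}\Big]+\hat K ,
\end{equation}
with free energy $F_b(v)$. Then Eq.~(\ref{eq:square}) reads $\Ho=\Ho_*+\Ho_b(\nu-\qo)$.

As a trial state for the mixture, take the product of $\ro_*$ and the Gibbs state of $\Ho_b(\nu-\bar q)$, where $\bar q_i=\la\qo_i\ra_*$. In the square of Eq.~(\ref{eq:square}), replacing $\qo_i$ by $\bar q_i$ removes exactly $\Var_*(\qo_i)$. By convexity, $[(\bar q_i-\nu_i)^+]^2\le\la[(\qo_i-\nu_i)^+]^2\ra_*$. The free energy $F$ of the mixture therefore obeys
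\begin{equation}
F\le F_*+F_b(\nu-\bar q)+\frac u2\sum_i\Var_*(\qo_i).
\label{eq:upper}
\end{equation}

For a lower bound, write the total entropy as $S(\ro)+S(b|f)$, where $S(b|f)$ is the conditional entropy of the bosons. Measuring the fermionic occupations leaves $\la\Ho_b(\nu-\qo)\ra$ unchanged. By strong subadditivity \cite{LiebRuskai}, it cannot decrease $S(b|f)$. Let the outcome $c$ have probability $P_c$ and eigenvalues $q(c)$. The variational principle, applied to the bosonic state conditioned on each $c$, gives
\begin{equation}
F\ge\Tr(\ro\Ho_*)-TS(\ro)+\sum_cP_c\,F_b\big(\nu-q(c)\big).
\end{equation}
Together with Eq.~(\ref{eq:upper}), this yields
\begin{equation}
M\epsilon\le\frac u2\sum_i\Var_*(\qo_i)+\max_QF_b-\min_QF_b .
\label{eq:osc}
\end{equation}

The second step shows that $F_b$ is nearly constant on $Q$. Averages now refer to the Gibbs state of $\Ho_b(v)$. With $\bar n_i=\la\no_{ib}\ra$, we have $\partial F_b/\partial v_i=-w_i$, where $w_i\equiv u(\bar n_i-v_i^+)$. Hence
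\begin{equation}
\max_QF_b-\min_QF_b\le2|\lambda|\max_Q\sum_i|w_i| .
\label{eq:lip}
\end{equation}
To control $w_i$ we use the energy-entropy balance inequality \cite{Balance} in the form
\begin{equation}
\la\hat A^\dag[\Ho_b,\hat A]\ra\ge T\la[\hat A^\dag,\hat A]\ra .
\label{eq:eeb}
\end{equation}
It follows from $\beta(E'-E)\ge1-e^{-\beta(E'-E)}$ on expanding in eigenstates. All sums converge, because the energy grows quadratically with the boson number. Define
\begin{equation}
X_i\equiv u\la\no_{ib}(\no_{ib}-v_i)\ra+t^b\!\!\sum_{j\in\text{adj}(i)}\!\!\la\no_{ib}-\ba_i\bo_j\ra ,
\end{equation}
which is real since $\Ho_b$ is real in the Fock basis. Choosing $\hat A=\bo_i$ and $\hat A=\ba_i$ in Eq.~(\ref{eq:eeb}) gives, respectively,
\begin{align}
X_i&\le T+\tfrac12u\bar n_i,\\
X_i&\ge T-u\big(\tfrac32\bar n_i-v_i+\tfrac12\big)-zt^b .
\end{align}
We use the first where $w_i\ge0$ and set $\sigma_i=1$ there. We use the second where $w_i<0$, which requires $v_i>0$, and set $\sigma_i=-1$. In both cases
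\begin{equation}
\sigma_iX_i\le T+\tfrac12u(v_i^++1)+zt^b+\tfrac12|w_i| .
\label{eq:sX}
\end{equation}

On the other hand, $X_i$ can be rearranged as
\begin{equation}
X_i=|v_i|w_i+Y_i+\tfrac12t^b(L\bar n)_i ,
\label{eq:X}
\end{equation}
with the nonnegative quantity
\begin{align}
Y_i\equiv{}&u\la(\no_{ib}-v_i^+)^2\ra\nonumber\\
&+\frac{t^b}{2}\sum_{j\in\text{adj}(i)}\la(\ba_i-\ba_j)(\bo_i-\bo_j)\ra .
\end{align}
Insert Eq.~(\ref{eq:X}) into Eq.~(\ref{eq:sX}), use $\bar n=v^++w/u$, and sum over sites. The term containing $Lw$ can be dropped, because of the discrete Kato inequality
\begin{equation}
\sum_i\sigma_i(Lw)_i=\sum_{\la ij\ra}(\sigma_i-\sigma_j)(w_i-w_j)\ge0 .
\end{equation}
We are left with
\begin{align}
\sum_i\big(|v_i|-\tfrac12\big)|w_i|\le\sum_i\Big[&Y_i+T+\tfrac12u(v_i^++1)\nonumber\\
&+zt^b+\tfrac12t^b|(Lv^+)_i|\Big].
\label{eq:sum}
\end{align}

It remains to bound $\sum_iY_i\le2\la\Ho_b\ra$. Using the Gibbs state at $T$ as a trial state at $2T$ gives $\la\Ho_b\ra\le2F_b|_T-F_b|_{2T}$. A coherent state with amplitudes $(v_i^+)^{1/2}$ shows that
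\begin{equation}
F_b|_T\le\frac u2\sum_iv_i^++t^b\sum_{\la ij\ra}\Big(\sqrt{v_i^+}-\sqrt{v_j^+}\Big)^2 .
\end{equation}
Further, $\Ho_b\ge\frac u2\sum_i(\no_{ib}-v_i^+)^2$, and a Gaussian sum is at most its maximum plus its integral. Thus $F_b|_{2T}\ge-2TM\ell$. With these estimates, the right side of Eq.~(\ref{eq:sum}) is at most $\Gamma(v)$. Since $w_i^2\le uY_i$, we have shown that
\begin{equation}
\sum_i\big(|v_i|-\tfrac12\big)|w_i|\le\Gamma,\qquad\sum_iw_i^2\le u\Gamma
\end{equation}
for all $v\in Q$.

Let $W$ be the sum of $|w_i|$ over the $M_a$ rim sites. The second inequality gives $W\le\sqrt{u\Gamma M_a}$. All other sites have $|v_i|\ge a$. By the first inequality, they contribute at most $(\Gamma+W/2)/(a-\frac12)$ to $\sum_i|w_i|$. For $a\ge1$ the total is at most $\Gamma/(a-\frac12)+2W$. Equations (\ref{eq:osc}) and (\ref{eq:lip}) now give Eq.~(\ref{eq:two}).

For the box of Eq.~(\ref{eq:box}) with $n\ge2|\lambda|+2$, choose $a=n-|\lambda|$, so that $M_a=0$. Using $(\sqrt{v_i}-\sqrt{v_j})^2\le(v_i-v_j)^2/4a$, one finds
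\begin{align}
\epsilon\le C\bigg[&\frac{g+t^b+T\ln(2+nT/g)}{n}\nonumber\\
&+t^b\Big(\frac{|\nabla V|^2}{g^2}+\frac{|LV|}{g}\Big)\bigg].
\label{eq:scaling}
\end{align}
Here $|\nabla V|$ and $|LV|$ are the largest values of $|V_i-V_j|$ on a bond and of $|(LV)_i|$. The constant $C$ depends only on $\lambda$ and $z$, and not on $M$ or $\Ho_0$.

The last term in Eq.~(\ref{eq:scaling}) represents the quantum pressure of the bosons. It is small for a smooth trap even if $t^b\approx t^f$. For $t^b\le u$ it is of order $g/n$ for \emph{every} potential, including uncorrelated site disorder. The error then falls as $1/n$, up to the logarithm, down to $T=0$. Note that $t^b=u$ still means $nt^b\gg u$, far outside the bosonic Mott regime.

Walls are not essential. Consider a two-dimensional parabolic trap with $\lambda>0$, $\mu=nu$, and a boson cloud of radius $R\gtrsim n^{1/3}$ sites, inside a lattice of $M=O(R^2)$ sites. For $t^b\le u$ and $T(1+\ell)\lesssim\mu$, one has $\Gamma=O(M\mu)$. The choice $a=n^{2/3}$ gives $M_a=O(Ma/n)$, and hence $\epsilon=O(\mu n^{-2/3})$. In this geometry the bulk doping also depends on the size of the flat region, which is set by the boson number.

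The constants in Eq.~(\ref{eq:two}) are generous, but for $t^b\to0$ in a filled box they can be avoided. There $F_b$ is a sum of single-site terms. By Poisson summation and Eq.~(\ref{eq:tail}), each single-site partition function lies between $(2-\theta)/(1+p)$ and $\theta$, in units of $\sqrt{2\pi T/u}$. For $\theta<2$, Eq.~(\ref{eq:osc}) becomes
\begin{equation}
\epsilon\le\frac{\lambda^2u}{2M}\sum_i\Var_*(\no_{if})+T\ln\frac{\theta(1+p)}{2-\theta}.
\label{eq:sharp}
\end{equation}
For periodic boundaries the variance equals $x(1-x)+2d$, with $d$ the double occupancy. It is small in a lightly doped Mott insulator.

A bound on $\epsilon$ also controls observables. Let $\hat O$ be, for example, a sum of local spin or pair correlators, and let $F_*(h)$ be the free energy of $\Ho_*+h\hat O$. The variational principle gives $h\Tr(\ro\hat O)\ge F_*(h)-F_*(0)-M\epsilon$ for both signs of $h$. Suppose that the susceptibility satisfies $-F_*''(h)\le M\chi$ for $|h|\le\sqrt{2\epsilon/\chi}$. Choosing $h=\pm\sqrt{2\epsilon/\chi}$ then gives
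\begin{equation}
\big|\Tr(\ro-\ro_*)\hat O\big|\le M\sqrt{2\chi\epsilon}.
\end{equation}

In an experiment, the one quantity to be tuned is $U^{fb}/U^{bb}$, for instance with a Feshbach resonance. The two potentials are proportional, to first order, when they derive from the same smooth intensity variation. A relative tuning error of one percent leaves one percent of the original potential as $\delta V_i$. This residue competes with the full Hubbard scales, rather than with the second-order hopping of Ref.~\cite{EL}. A boson much heavier than the fermion naturally gives $t^b\ll t^f$.

As an illustration, take $\lambda=1$, $T=u=0.1\,t^f$, and a box of $10^3$ sites with an arbitrary landscape of range $\Delta V=t^f=10\,T$. Offsets between 6 and 16 allow $a=5$. Then $\theta-1\approx5.4\times10^{-9}$ and $p\approx2.5\times10^{-8}$. For $t^b\to0$, Eq.~(\ref{eq:one}) bounds the influence of the landscape on the full many-body state by $10^{-4}$. For $x=1/8$ and an assumed $d=0.04$, Eq.~(\ref{eq:sharp}) gives $\epsilon<0.01\,t^f$.

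These numbers refer to equilibrium states of the model (\ref{eq:H}), and several limits should be kept in mind. The exponential bound is proved only for $t^b\to0$, and the bound on the distance from the pure Hubbard model is only algebraic in $n$. We have not bounded the equilibration time, which grows as $t^b$ is lowered. The bosons should therefore find their profile while they are still mobile. Three-body loss and higher-band corrections will limit the usable filling, and they are absent from our model. Variations of $t^f_{ij}$, $U^{f\!f}$, or $\delta V_i$ are not screened.

Reaching low temperatures is the other main difficulty of Hubbard simulators. Bosons have been proposed as an entropy sink for this purpose \cite{HoZhou}, and here their capacity can be bounded independently of the fermions. Let $t^b\to0$ again. The function $\ln Z(y)+\beta uy_i^2/2$ is convex in $y_i$, being the logarithm of a partition function with a linear source. Displaying only this variable, we get
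\begin{equation}
Z(y_i+j)+Z(y_i-j)\ge2Z(y_i)\,e^{-\beta uj^2/2}.
\end{equation}
Sum over $j$, and use $\sum_{j\in\mathbb Z}e^{-\beta uj^2/2}=\theta\sqrt{2\pi T/u}$, $\theta\ge1$, and Eq.~(\ref{eq:tail}). For $i\in B$, no value of $n_i$ can then have a probability above $(1+p)\sqrt{u/2\pi T}$, given all other boson numbers. The total entropy is at least the Shannon entropy of the $n_i$, which is at least the sum of these conditional entropies. This is our third result,
\begin{equation}
S_\text{tot}\ge|B|\Big[\frac12\ln\frac{2\pi T}{u}-\ln(1+p)\Big].
\label{eq:three}
\end{equation}

Since $S_\text{tot}$ increases with $T$, a box with $a\ge5$ and less than $0.91\,k_\text{B}$ of entropy per site is colder than $u$, whatever $\Ho_0$ may be. For comparison, the Hubbard model alone holds about $0.35\,k_\text{B}$ per site at $T=0.1\,t^f$, $U=8t^f$, and $15\%$ doping \cite{Qu}. The larger budget must, of course, also cover the entropy that the bosons bring with them. If $T$ ends up far below $u$, Eq.~(\ref{eq:one}) ceases to be useful, but Eq.~(\ref{eq:two}) still applies.

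Finally, the derivations use only that the $\qo_i$ commute and are bounded. They apply equally to attractive fermions, to the $t$-$J$ model with real holes, and to hard-core bosons with nearest-neighbor repulsion. Eckardt and Lewenstein suggested the last system for studying how a trap affects the passage through a phase transition \cite{EL}. Here the effective trap $\delta V_i$ can be varied continuously through zero by changing $U^{fb}$, with the tunneling unchanged.

In summary, weakly interacting lattice bosons at high filling turn trapped fermions into a simulator of the homogeneous doped Hubbard model. No measurement of the potential is required, and the tunneling is not reduced. For immobile bosons the potential is cancelled with exponential accuracy. For any boson tunneling, the excess free energy per site obeys an explicit bound that does not deteriorate with system size or at low temperature.

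\end{document}
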